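\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\card}[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{claim}{theorem}
\newenvironment{pfclaim}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\textit{{#1}.}}]}{{\footnotesize $\blacksquare$}\end{trivlist}}

\begin{document}

\title[On Berman's conjecture for finite semigroups]{On Berman's conjecture for finite semigroups and the identification minors of their term operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

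\begin{abstract}
We study the number $p_n(S)$ of $n$-ary term operations of a finite semigroup $S$ that depend on all of their arguments. By comparing different identification minors of one and the same term operation, we show that this sequence is either eventually constant, with value $0$ or $1$, or eventually strictly increasing. Thus Berman's conjecture, which fails for finite algebras in general, is true for all finite semigroups.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:intro}

Counting term operations is a classical theme of universal algebra. For an algebra $\mathbf{A}$, let $p_n(\mathbf{A})$ be the number of $n$-ary term operations of $\mathbf{A}$ that depend on all $n$ arguments. These numbers determine the sizes of the finitely generated free algebras in the variety generated by $\mathbf{A}$; an account of the subject is given by Gr\"atzer and Kisielewicz~\cite{GraKis}. A basic question is whether the sequence must grow in a regular way. Berman conjectured that the $p_n$-sequence of every finite algebra is either bounded or eventually strictly increasing (see \cite{BerKis,GraKis,Willard}). Willard~\cite{Willard} refuted the conjecture in this generality, and attention turned to particular classes of algebras.

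For semigroups, the problem was taken up by Crvenkovi\'c, Dolinka, and Ru\v{s}kuc~\cite{CDR1}. They proved the conjecture for finite semigroups satisfying $S^2 = S$, which include monoids and regular semigroups, and for inflations of such semigroups. The same authors described the finite semigroups whose $p_n$-sequence is polynomially bounded~\cite{CDR2}, and there is later work by Dolinka and coauthors on nilpotent extensions of regular semigroups. As far as we know, the case of an arbitrary finite semigroup has remained open. When $S^2 = S$, substituting $xy$ for a variable $x$ raises the arity and never merges two distinct term operations. When $S^2 \neq S$, this substitution may forget the behaviour of an operation on the elements of $S \setminus S^2$.

In this paper we settle the problem for all finite semigroups.

\begin{theorem}
\label{thm:main}
Every finite semigroup $S$ satisfies exactly one of the following conditions:
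\begin{enumerate}[\rm (i)]
\item $p_n(S) = 0$ for all sufficiently large $n$;
\item $p_n(S) = 1$ for all sufficiently large $n$;
\item $p_n(S) < p_{n+1}(S)$ for all sufficiently large $n$.
\end{enumerate}
Moreover, $p_n(S) \leq p_{n+1}(S)$ for every $n \geq n_0$, where $n_0$ is an explicit function of $\card{S}$.
\end{theorem}

Our method has points in common with Lehtonen's work on the reconstruction of functions~\cite{Lehtonen}. There a function is studied through its \emph{cards}, the functions obtained from it by identifying two arguments. The reconstructibility proofs in \cite{Lehtonen} play two cards of one function against each other. Where the two descriptions overlap, they yield identities that allow an entry to be moved from one place to another. We borrow the language of cards and use similar devices for counting. From a word in $n$ letters we pass to a word in $n + 1$ letters by giving a new name to one occurrence of a repeated letter. If few operations arise in this way, then each of them must have many of the old operations among its cards, and we can return to arity $n$ through a \emph{different} card. The renamed occurrence then stays separate. By repeating this exchange we create a long factor in which no letter is repeated, and there a new letter can be inserted without loss. The procedure is obstructed only when many occurrences give the same operation, and in that case we obtain identities that provide a lossless insertion of another kind. Identification of variables as a tool for studying $p_n$-sequences goes back at least to \cite{BerKis,Willard}. Apart from textbook facts on finite semigroups, our proof is self-contained.

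The material is arranged as follows.
Section~\ref{sec:prelim} fixes the terminology and disposes of a degenerate case.
In Section~\ref{sec:loose}, we introduce loose letters and construct an arity-raising injection for the operations that have one.
In Section~\ref{sec:runs}, we treat the operations that have no loose letter but are induced by a word with a long run of unrepeated letters.
Section~\ref{sec:cards} contains the comparison of cards, which reduces the remaining operations to those of Section~\ref{sec:runs}.
In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main} and pose two open problems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words and term operations}

We fix a finite semigroup $S$ and put $N := \card{S} + 1$. The elements of $X_n := \{x_1, \dots, x_n\}$ are called \emph{letters}, and words are always nonempty. An \emph{assignment} is a map $\varphi \colon X_n \to S$. We write $\varphi[y \mapsto t]$ for the assignment that sends $y$ to $t$ and otherwise agrees with $\varphi$. The same notation is used when several letters are changed or when $y$ is a new letter.

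A word $w$ over $X_n$ induces an $n$-ary \emph{term operation} $f$, where $f(\varphi)$ is the value of $w$ under $\varphi$. We then call $w$ a \emph{word for} $f$. Let $E_n$ be the set of $n$-ary term operations that depend on all letters of $X_n$, and let $p_n := p_n(S) = \card{E_n}$. A word for a member of $E_n$ contains every letter of $X_n$. All sets of operations defined in this paper are closed under renaming, that is, under permuting the letters.

A letter is \emph{linear} in $w$ if it occurs exactly once in $w$. A \emph{run} of $w$ is a factor of $w$ all of whose letters are linear in $w$. The value of $w$ depends on the values of the letters of a run only through their product.

\begin{fact}
\label{fact:pump}
If $c_1, \dots, c_N \in S$ and $c_{k+1} \in c_k S$ for all $k < N$, then $c_i u = c_i$ for some $i < N$ and some $u \in S$.
\end{fact}

Indeed, $c_i = c_j$ for some $i < j$, and $c_j \in c_i S$.

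\subsection{Identification minors}

Let $g$ be an $(n+1)$-ary term operation, and let $z$ and $z'$ be distinct letters. Giving $z'$ the value of $z$ turns $g$ into an operation in the remaining $n$ letters, which we regard as $n$-ary by renaming them. This is an \emph{identification minor}, or a \emph{card}, of $g$, and we denote it by $g_{zz'}$. From \emph{any} word for $g$ we obtain a word for $g_{zz'}$ by writing $z$ in place of $z'$.

Conversely, let $w$ be a word for an $n$-ary operation $f$, and select an occurrence of a letter $z$ in $w$. To \emph{split} this occurrence is to replace it by $x_{n+1}$. The new word induces an operation $g$ with $g_{z x_{n+1}} = f$. In general, $g$ depends on the choice of $w$ and of the occurrence.

\subsection{Active letters}

\begin{lemma}
\label{lem:Q}
If $S$ contains neither a two-element semilattice nor a group of prime order, then $p_n = 0$ for all $n > 2N$.
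\end{lemma}

\begin{proof}
Let $K$ be the minimal ideal of $S$. It is completely simple and its subgroups are trivial, so it is a rectangular band (see \cite{Howie}). Every idempotent $e$ lies in $K$. For otherwise, taking any $k \in K$, the element $e$ and the idempotent power of $eke$ would form a two-element semilattice.

Apply Fact~\ref{fact:pump} to the prefixes of a product of $N$ elements. Some prefix is fixed by right multiplication by an element $u$, hence by the idempotent power of $u$, and so the product lies in $K$. If $a, b \in K$ and $c \in S$, then $acb = a(acb)b = ab$. Thus the value of a word of length greater than $2N$ depends only on its first $N$ and its last $N$ letters.
\end{proof}

From now until Subsection~\ref{subsec:proof}, we assume that $S$ has a subsemigroup $Q$ that is a two-element semilattice or a group of prime order, and we fix $Q$. A letter $y$ is \emph{active} in a term operation $f$ if the restriction of $f$ to $Q$ depends on $y$.

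\begin{remark}
\label{rem:active}
Let $w$ be a word for $f$. If $Q$ is a semilattice, then $y$ is active exactly when it occurs in $w$. If $Q$ is a group, then $y$ is active exactly when $\card{Q}$ does not divide the number of its occurrences. In both cases activity is determined by the number of occurrences, and linear letters are active. In particular, $f$ depends on every letter that is linear in some word for $f$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Operations with a loose letter}
\label{sec:loose}

\begin{definition}
\label{def:loose}
A letter $y$ is \emph{loose} in a term operation $f$ if the following conditions hold:
\begin{enumerate}[\rm (L1)]
\item $y$ is active in $f$;
\item $f(\varphi[y \mapsto ss't]) = f(\varphi[y \mapsto s'st])$ for all $\varphi$ and all $s, s', t \in S$;
\item for every $\varphi$ there is an $e \in S$ such that $f(\varphi[y \mapsto et]) = f(\varphi[y \mapsto t])$ for all $t \in S$.
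\end{enumerate}
Let $A_n$ be the set of members of $E_n$ that have a loose letter, and let $B_n := E_n \setminus A_n$. Let $C_n$ be the set of members of $E_n$ that have at most two loose letters.
\end{definition}

\begin{example}
If $S$ is a group of prime order, then every letter of every member of $E_n$ is loose. At the other extreme, let $S$ be the two-element left zero semigroup with an identity adjoined. A term operation then records the order of first occurrence of the letters, so $p_n = n!$. No letter is loose, because (L2) fails when all other letters are sent to the identity.
\end{example}

\begin{remark}
\label{rem:looseminor}
If $y$ is loose in $g$ and $y \notin \{z, z'\}$, then $y$ is loose in $g_{zz'}$. Condition (L1) is inherited by Remark~\ref{rem:active}. Conditions (L2) and (L3) for $g_{zz'}$ are the corresponding conditions for $g$, restricted to the assignments that agree on $z$ and $z'$.
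\end{remark}

\begin{proposition}
\label{prop:loose}
The number of operations $g \in E_{n+1}$ in which $x_{n+1}$ is loose is at least $\card{A_n}$.
\end{proposition}

\begin{proof}
For each $f \in A_n$, choose a loose letter $y$, and let $g$ be the term operation obtained by substituting $x_{n+1} y$ for $y$. For an assignment $\varphi$ on $X_n$, define $v_\varphi \colon S \to S$ by
\[
v_\varphi(t) := g(\varphi[x_{n+1} \mapsto t]) = f(\varphi[y \mapsto t \varphi(y)]).
\]
Conditions (L2) and (L3) for $y$ in $f$ give the same conditions for $x_{n+1}$ in $g$. Moreover, $x_{n+1}$ occurs as many times as $y$. Hence $x_{n+1}$ is loose in $g$; in particular, $g$ depends on it.

Call $e \in S$ \emph{neutral} for $v_\varphi$ if $v_\varphi(et) = v_\varphi(t)$ for all $t \in S$. The element $e$ provided by (L3) is neutral, and it satisfies $v_\varphi(e) = f(\varphi)$. By (L2), we have $v_\varphi(ss') = v_\varphi(s's)$ for all $s, s' \in S$. Thus, if $e'$ is any neutral element, then
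\[
v_\varphi(e') = v_\varphi(ee') = v_\varphi(e'e) = v_\varphi(e) = f(\varphi).
\]
So $f(\varphi)$ is the common value of $v_\varphi$ at its neutral elements. This description uses only the map $v_\varphi$ and does not mention $y$. It follows that $g$ determines $f$. It also follows that if $g$ did not depend on some letter of $X_n$, then neither would $f$. Hence $g \in E_{n+1}$, and the map $f \mapsto g$ is injective.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Operations with a long run}
\label{sec:runs}

A letter $z \neq y$ is a \emph{predecessor} of $y$ in $f$ if
\[
f(\varphi[z \mapsto as,\, y \mapsto t]) = f(\varphi[z \mapsto a,\, y \mapsto st])
\]
for all $\varphi$ and all $a, s, t \in S$. This is a property of the operation $f$, not of a particular word. It holds whenever $zy$ is a run of some word for $f$.

\begin{lemma}
\label{lem:pred}
Assume that some word for $f$ has a run $y_1 \cdots y_N y$ and that $y$ has two distinct predecessors in $f$. Then $y$ is loose in $f$.
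\end{lemma}

\begin{proof}
Condition (L1) holds because $y$ is linear. Let $z$ and $z'$ be distinct predecessors of $y$. Displaying only the values of $z$, $z'$, and $y$, we have
\[
f(a, a', ss't) = f(as, a', s't) = f(as, a's', t) = f(a, a's', st) = f(a, a', s'st),
\]
which is (L2).

To prove (L3), let $\varphi$ be given, and put $a_k := \varphi(y_k)$. By Fact~\ref{fact:pump}, there are $i < N$ and $u \in S$ with $a_1 \cdots a_i u = a_1 \cdots a_i$. Let $b := a_{i+1} \cdots a_N$, and let $\psi$ be obtained from $\varphi$ by sending each of $y_{i+1}, \dots, y_N$ to $u$. For every $t \in S$,
\begin{align*}
f(\varphi[y \mapsto ut]) &= f(\psi[y \mapsto but]) = f(\psi[y \mapsto ubt]) \\
&= f(\varphi[y \mapsto t]).
\end{align*}
The second equality is (L2). The first and the third hold because the run has the same product on both sides.
\end{proof}

\begin{lemma}
\label{lem:contract}
There is a map $\rho \colon S^N \to S^{N+1}$ between the direct powers of $S$ with the following property. Let $w$ be a word for $g$ with a run $y_1 \cdots y_N y'$, and let $f$ be the operation in the letters other than $y'$ that is induced by $w$ with $y'$ deleted. Then
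\begin{equation}
\label{eq:contract}
f(\varphi) = g\bigl(\varphi[(y_1, \dots, y_N, y') \mapsto \rho(\varphi(y_1), \dots, \varphi(y_N))]\bigr)
\end{equation}
for all $\varphi$. Consequently, for every letter $y \notin \{y_1, \dots, y_N, y'\}$:
\begin{enumerate}[\rm (i)]
\item if $f$ depends on $y$, then so does $g$;
\item if $y$ is loose in $g$, then $y$ is loose in $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(a_1, \dots, a_N)$, choose $i$ and $u$ with $a_1 \cdots a_i u = a_1 \cdots a_i$, and let
\[
\rho(a_1, \dots, a_N) := (a_1, \dots, a_i, u, a_{i+1}, \dots, a_N).
\]
The product of the entries is unchanged, so \eqref{eq:contract} holds. The values supplied by $\rho$ in \eqref{eq:contract} do not depend on $\varphi(y)$. This gives (i), and it shows that (L2) and (L3) pass from $g$ to $f$. Condition (L1) passes by Remark~\ref{rem:active}.
\end{proof}

For $L \geq 1$, let $R_n(L)$ be the set of operations in $B_n$ that are induced by some word having a run of length $L$.

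\begin{proposition}
\label{prop:runs}
If $L \geq 2N + 2$, then $(L - 2N) \, \card{R_n(L)} \leq \card{B_{n+1}}$.
\end{proposition}

\begin{proof}
For each $f \in R_n(L)$, fix a word $w$ for $f$ with a run $y_1 \cdots y_L$. For $2N < k \leq L$, let $w_k$ be obtained by inserting $x_{n+1}$ directly after $y_k$, and let $g_k$ be the operation induced by $w_k$. The word $w_k$ has a run of length $L + 1$. The operation $g_k$ depends on the letters of this run by Remark~\ref{rem:active}, and on all other letters by Lemma~\ref{lem:contract}~(i). Thus $g_k \in E_{n+1}$.

Suppose that a letter $y$ is loose in $g_k$. Since $L + 1 > 2N + 2$, the run contains $N + 1$ consecutive letters different from $y$. Delete the last of them. The resulting word differs from $w$ only in the names of the letters of the run, and by Lemma~\ref{lem:contract}~(ii) it induces an operation with a loose letter. This contradicts $f \in B_n$. Hence $g_k \in B_{n+1}$.

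By Lemma~\ref{lem:pred}, every letter of the run of $w_k$ that is preceded by at least $N$ letters of the run has exactly one predecessor in $g_k$, namely its left neighbour. As $k > 2N$, we can start from $x_{n+1}$ and take predecessors $N$ times, and so $g_k$ alone determines the letters $y_k, y_{k-1}, \dots, y_{k-N+1}$. Equation~\eqref{eq:contract}, applied to the run $y_{k-N+1} \cdots y_k x_{n+1}$, then determines $f$. Finally, $f$ and the letter $y_k$ determine $k$. The map $(f, k) \mapsto g_k$ is therefore injective.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Operations without loose letters are few}
\label{sec:cards}

The aim of this section is Proposition~\ref{prop:few}, which bounds $\card{B_n}$ by a fraction of $\card{C_{n+1}}$. We first show that an operation without loose letters cannot have too many coinciding splittings (Lemma~\ref{lem:coincide}). We then compare cards in order to lengthen runs one letter at a time (Lemma~\ref{lem:switch}), until Proposition~\ref{prop:runs} applies.

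\begin{lemma}
\label{lem:coincide}
Let $w$ be a word for an $n$-ary operation $f$, and let $y_1, \dots, y_{N+1}$ be distinct linear letters of $w$, listed from left to right. Assume that each $y_k$ is directly preceded by an occurrence of one and the same letter $z$, and that splitting any one of these $N + 1$ occurrences gives the same operation $g$. Then $y_{N+1}$ is loose in $f$.
\end{lemma}

\begin{proof}
Write $y := y_{N+1}$. This letter is linear, so (L1) holds. The word for $g$ obtained by splitting the $k$-th occurrence has the run $x_{n+1} y_k$. Therefore
\begin{equation}
\label{eq:move}
f(\varphi[y_k \mapsto s \varphi(y_k)]) = g(\varphi[x_{n+1} \mapsto \varphi(z) s])
\end{equation}
for all $\varphi$ and all $s \in S$. The right side does not involve $k$. Thus a left factor may be moved from the value of any of the letters $y_k$ to the value of any other without changing the value of $f$. Displaying only the values of $y_1$ and $y$, we get
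\[
f(a, ss't) = f(ss'a, t) = f(s'a, st) = f(a, s'st),
\]
which is (L2).

Let $\varphi$ be given. For $k \leq N$, let $c_k$ be the value under $\varphi$ of the prefix of $w$ that ends just before $y_k$. These prefixes are nonempty and do not contain $y$. By Fact~\ref{fact:pump}, we have $c_i u = c_i$ for some $i$ and $u$. Hence, for every $t \in S$,
\[
f(\varphi[y \mapsto t]) = f(\varphi[y_i \mapsto u \varphi(y_i),\, y \mapsto t]) = f(\varphi[y \mapsto ut]),
\]
where the second equality follows from \eqref{eq:move}. This is (L3).
\end{proof}

For the rest of this section, let $L := 2N + 8$.

\begin{definition}
\label{def:windows}
A \emph{window} of a word $w$ is an interval of $L$ consecutive positions of $w$. A window has \emph{level} $j$ if the letters in its last $j$ positions are linear in $w$; a window of level $j + 1$ thus has level $j$ as well.

Let $0 \leq j < L$ and $m, T \geq 0$. A \emph{$(j, m, T)$-system} in $w$ is a family of $m + T$ pairwise disjoint windows, consisting of
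\begin{itemize}
\item $m$ windows of level $j + 1$, called \emph{finished}, and
\item $T$ windows of level $j$ whose last letters are pairwise distinct, called \emph{pending}.
\end{itemize}
Let $W_n(j, m, T)$ be the set of operations in $B_n$ that are induced by some word having a $(j, m, T)$-system.
\end{definition}

The condition on last letters is automatic when $j \geq 1$. In every case, the letters in the last $\max(j, 1)$ positions of the pending windows are pairwise distinct.

\begin{lemma}
\label{lem:switch}
Assume that $0 \leq j < L$, $m \geq 0$, $T \geq 3$, and $n > (m + T) L$. Then
\[
\card{W_n(j, m, T) \setminus W_n(j, m + 1, T - 3)} \leq \frac{2LN(m + 1)}{T} \, \card{C_{n+1}}.
\]
\end{lemma}

\begin{proof}
Denote the set on the left side by $D$. It is closed under renaming. For each $f \in D$, fix a word $w$ for $f$ together with a $(j, m, T)$-system. Number the pending windows from $1$ to $T$, and let $z_k$ be the letter in the $(j+1)$-st position from the right end of the $k$-th one. The letter $z_k$ is not linear in $w$, for otherwise this window could be declared finished, contrary to $f \in D$.

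Split this occurrence of $z_k$. Let $w_k$ be the resulting word and $g_k$ the operation it induces. The $k$-th window has level $j + 1$ in $w_k$, and the other windows keep their levels and their last letters. So $w_k$ has a $(j, m + 1, T - 1)$-system.

\begin{claim}
\label{clm:inC}
We have $g_k \in C_{n+1}$.
\end{claim}

\begin{pfclaim}[Proof of Claim~\ref{clm:inC}]
The operation $g_k$ depends on the linear letter $x_{n+1}$. It depends on every letter of $X_n \setminus \{z_k\}$, because its card $f$ does.

Suppose that $g_k$ does not depend on $z_k$. Since $n > (m + T) L$, some letter $r \in X_n$ occurs in none of the windows. In $w_k$, first replace every $z_k$ by $r$, and then replace $x_{n+1}$ by $z_k$. The first step does not change the induced operation, so the result is a word for $f$. In this word the $k$-th window has level $j + 1$. The other windows again keep their levels and their last letters, since neither $z_k$ nor $r$ is among the letters involved in those conditions. Hence $f \in W_n(j, m + 1, T - 1)$, contrary to $f \in D$.

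Thus $g_k \in E_{n+1}$. By Remark~\ref{rem:looseminor}, a loose letter of $g_k$ other than $z_k$ and $x_{n+1}$ would be loose in $f \in B_n$. So $g_k$ has at most two loose letters.
\end{pfclaim}

\begin{claim}
\label{clm:many}
For each $f \in D$, there are at least $T / N$ distinct pairs among the pairs $(g_k, z_k)$, $1 \leq k \leq T$.
\end{claim}

\begin{pfclaim}[Proof of Claim~\ref{clm:many}]
If $j = 0$, then the letters $z_k$ are pairwise distinct. If $j \geq 1$, then each split occurrence is directly followed by a linear letter of $w$. If $N + 1$ of the pairs were equal, then $f$ would have a loose letter by Lemma~\ref{lem:coincide}.
\end{pfclaim}

Call a triple $(g, z, z')$ \emph{marked} if it is obtained from one of the triples $(g_k, z_k, x_{n+1})$, for some $f \in D$, by a permutation of $X_{n+1}$. In a marked triple we have $g \in C_{n+1}$ and $g_{zz'} \in D$. The pair $(g_k, z_k)$ determines $f$. So by Claim~\ref{clm:many}, there are at least $\card{D} \, T / N$ marked triples for each of the $n + 1$ choices of $z'$.

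\begin{claim}
\label{clm:cards}
Each operation $g$ is the first entry of at most $2n(m + 1)L$ marked triples.
\end{claim}

\begin{pfclaim}[Proof of Claim~\ref{clm:cards}]
If $g$ occurs in a marked triple at all, then some word $w'$ for $g$ has a $(j, m + 1, T - 1)$-system. Fix one such word and one such system. Let $\Pi$ be the set of letters in the last $j + 1$ positions of the finished windows. Then $\card{\Pi} \leq (m + 1) L$.

Let $(g, z, z')$ be \emph{any} marked triple with first entry $g$, and suppose that $z, z' \notin \Pi$. We compute the card $g_{zz'}$ from the word $w'$, by writing $z$ in place of $z'$. All finished windows keep level $j + 1$. At most two pending windows have $z$ or $z'$ in their last $\max(j, 1)$ positions, and the others remain pending. Since $g_{zz'} \in D \subseteq B_n$, it follows that $g_{zz'} \in W_n(j, m + 1, T - 3)$. This contradicts $g_{zz'} \in D$.

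Hence $z \in \Pi$ or $z' \in \Pi$, and there are at most $2n \card{\Pi}$ such ordered pairs of distinct letters.
\end{pfclaim}

Counting the marked triples in the two ways, we obtain
\[
(n + 1) \, \card{D} \, T / N \leq 2n(m + 1) L \, \card{C_{n+1}},
\]
and the asserted inequality follows.
\end{proof}

Put
\begin{equation}
\label{eq:n0}
c := 32 L^2 N, \qquad n_0 := L \, c^{\,2^L}.
\end{equation}
These numbers depend only on $\card{S}$.

\begin{proposition}
\label{prop:few}
If $n \geq n_0$, then $\card{B_n} \leq \frac{1}{4} \card{C_{n+1}}$.
\end{proposition}

\begin{proof}
Define $T_L := 1$ and $T_j := c \, T_{j+1}^2$ for $0 \leq j < L$. Then $T_0 = c^{\,2^L - 1}$, so $n > T_0 L$. Let $V_j := W_n(j, 0, T_j)$ for $0 \leq j < L$, and let $V_L := R_n(L)$.

We first check that $V_0 = B_n$. Take any word for an operation in $B_n$, and let $q_1 < \dots < q_n$ be the positions of the first occurrences of its $n$ letters. The windows that end at the positions $q_L, q_{2L}, \dots, q_{T_0 L}$ are pairwise disjoint and have distinct last letters. So they form a $(0, 0, T_0)$-system.

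Now fix $j < L$, and consider the sets
\[
W_n(j, m, T_j - 3m), \qquad 0 \leq m \leq T_{j+1}.
\]
The first of them is $V_j$. The last is contained in $V_{j+1}$, as we see by keeping only the finished windows; for $j = L - 1$, a finished window is a run of length $L$. Throughout this range we have $T_j - 3m \geq T_j / 2 \geq 3$, and the number of windows is at most $T_0$. Hence Lemma~\ref{lem:switch} applies to every two consecutive sets, and
\[
\card{V_j \setminus V_{j+1}}
\leq \sum_{m=0}^{T_{j+1} - 1} \frac{2LN(m + 1)}{T_j - 3m} \, \card{C_{n+1}}
\leq \frac{4LN \, T_{j+1}^2}{T_j} \, \card{C_{n+1}}
= \frac{\card{C_{n+1}}}{8L}.
\]
By Proposition~\ref{prop:runs}, we have $\card{V_L} \leq \frac{1}{8} \card{B_{n+1}} \leq \frac{1}{8} \card{C_{n+1}}$. Therefore
\[
\card{B_n} \leq \card{V_L} + \sum_{j=0}^{L-1} \card{V_j \setminus V_{j+1}} \leq \tfrac{1}{4} \card{C_{n+1}}.
\qedhere
\]
\end{proof}

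%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Berman's conjecture holds for finite semigroups}
\label{sec:main}

\subsection{The difference of consecutive terms}

Let $U_{n+1}$ be the set of operations in $E_{n+1}$ in which $x_{n+1}$ is not loose.

\begin{proposition}
\label{prop:difference}
If $n \geq n_0$, then $p_{n+1} - p_n \geq \frac{1}{2} \card{U_{n+1}}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:loose}, we have $\card{A_n} \leq p_{n+1} - \card{U_{n+1}}$. Count the pairs $(g, y)$ such that $g \in E_{n+1}$ and $y$ is not loose in $g$. By symmetry, there are $(n + 1) \card{U_{n+1}}$ of them, and each $g \in C_{n+1}$ contributes at least $n - 1$. Hence $\card{C_{n+1}} \leq 2 \card{U_{n+1}}$, and Proposition~\ref{prop:few} gives $\card{B_n} \leq \frac{1}{2} \card{U_{n+1}}$. Adding the bounds for $\card{A_n}$ and $\card{B_n}$ completes the proof.
\end{proof}

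It remains to examine the case of equality. We say that $S$ is \emph{eventually commutative} if there is an $\ell$ such that every product of at least $\ell$ elements of $S$ is invariant under all permutations of its factors.

\begin{lemma}
\label{lem:equality}
If $p_{n+1} = p_n$ for some $n \geq n_0$, then $S$ is eventually commutative.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:difference}, the set $U_{n+1}$ is empty. By symmetry, every letter is loose in every member of $E_{n+1}$. This applies to the operation induced by $x_1 \cdots x_{n+1}$, which lies in $E_{n+1}$ by Remark~\ref{rem:active}. Condition (L2) for the letter $x_i$ says that the $i$-th and the $(i+1)$-st factor of any product of $n + 3$ elements may be interchanged. This holds for $1 \leq i \leq n + 1$.

The opposite semigroup of $S$ also contains $Q$, and it has the same $p_n$-sequence and the same $n_0$. Applying the above to it, we see that the last two factors may be interchanged too. Thus all products of $n + 3$ elements are invariant under adjacent transpositions. The same is true of longer products, because we can multiply out some of the factors that lie outside the transposed pair.
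\end{proof}

\begin{lemma}
\label{lem:commutative}
If $S$ is eventually commutative, then there is an integer $r \geq 0$ such that $p_n = r^n$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Let $\ell$ be as in the definition, and let $n > \max(\ell, \card{S}^2)$. For $k \geq 1$, let $\gamma_k$ be the map $(s, e) \mapsto s^k e$, where $s$ ranges over $S$ and $e$ over the idempotents of $S$. There are only finitely many distinct maps $\gamma_k$. Let $r$ be the number of those that depend on $s$.

Every word that contains all letters of $X_n$ induces the same operation $f$ as some word $x_1^{k_1} \cdots x_n^{k_n}$ with all $k_i \geq 1$. Sending $x_i$ to $s$ and all other letters to an idempotent $e$ gives the value $\gamma_{k_i}(s, e)$. So $f$ determines each map $\gamma_{k_i}$, and $f$ depends on $x_i$ if $\gamma_{k_i}$ depends on $s$.

Conversely, fix $i$ and an assignment $\varphi$. Some element $a$ is the value of at least $\card{S}$ letters other than $x_i$. Let $e$ be the idempotent power of $a$. Then $a^M e = a^M$ for all $M \geq \card{S}$. Rearranging factors, we get
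\[
f(\varphi) = \gamma_{k_i}(\varphi(x_i), e) \prod_{h \neq i} \varphi(x_h)^{k_h},
\]
where $e$ depends neither on $\varphi(x_i)$ nor on $k_i$. Hence $f$ is unchanged when $k_i$ is replaced by any $k$ with $\gamma_k = \gamma_{k_i}$. Also, $f$ does not depend on $x_i$ if $\gamma_{k_i}$ does not depend on $s$.

Thus $f \mapsto (\gamma_{k_1}, \dots, \gamma_{k_n})$ is a bijection from $E_n$ onto the set of $n$-tuples of maps $\gamma_k$ that depend on $s$.
\end{proof}

\subsection{Proof of the main theorem}
\label{subsec:proof}

We now drop the assumption that $S$ contains $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three conditions exclude one another. Let $n_0$ be given by \eqref{eq:n0}. If $S$ contains neither a two-element semilattice nor a group of prime order, then by Lemma~\ref{lem:Q} we have $p_n = 0$ for all $n > 2N$, and in particular for all $n \geq n_0$.

Otherwise the results of Sections~\ref{sec:loose}--\ref{sec:main} apply. By Proposition~\ref{prop:difference}, we have $p_n \leq p_{n+1}$ for all $n \geq n_0$. If all of these inequalities are strict, then (iii) holds. If one of them is an equality, then Lemmas~\ref{lem:equality} and~\ref{lem:commutative} show that $p_n = r^n$ for all sufficiently large $n$. In that case (i), (ii), or (iii) holds according as $r = 0$, $r = 1$, or $r \geq 2$.
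\end{proof}

\begin{remark}
Each of the three cases occurs. Nilpotent semigroups satisfy (i), the two-element semilattice satisfies (ii), and the group of order $3$ satisfies (iii), with $p_n = 2^n$. The proof also shows that if $S$ is not eventually commutative and does not satisfy (i), then its $p_n$-sequence is strictly increasing from $n_0$ onwards.
\end{remark}

\subsection{Open problems}

The threshold $n_0$ in \eqref{eq:n0} is doubly exponential in $\card{S}$, because $T_j$ is squared at each level. We have no reason to believe that this is the true order of magnitude.

\begin{question}
Is there a polynomial $q$ such that $p_n(S) \leq p_{n+1}(S)$ for every finite semigroup $S$ and every $n \geq q(\card{S})$?
\end{question}

Proposition~\ref{prop:difference} bounds the difference of consecutive terms, and one may also ask about their quotient. In the eventually commutative case, the quotient is eventually a constant integer whenever it is defined.

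\begin{question}
Let $S$ be a finite semigroup whose $p_n$-sequence is unbounded. Does $p_{n+1}(S) / p_n(S)$ always tend to a positive integer or to infinity?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
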